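# Strong Brownian approximation of geodesics and polymers in the KPZ upper tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly, Hegde and Zhang proved that the directed landscape geodesic and the continuum directed polymer, conditioned on weight or free energy above $L$, converge weakly to a Brownian bridge after rescaling. We prove strong approximations. At zero temperature, the geodesic and the weight along it are jointly within $L^{-3/4}(\log L)^{5/2}$ of two independent bridges, and no coupling does better than $L^{-3/4}\log L$. The bounds persist when the weight is conditioned on an arbitrarily small window, which settles three conjectures of Liu and Wang. At positive temperature the optimal error has exact order $L^{-1/4}\log L$.

## 1. Known results and new results

Let $\mathcal L$ be the directed landscape [DOV] and $\pi$ its geodesic from $(0,0)$ to $(0,1)$. Write $w(s)=\mathcal L(0,0;\pi(s),s)$. Let $Z(x,s;y,t)$ be the fundamental solution of $\partial_tZ=\frac14\partial_y^2Z+Z\dot{\mathcal W}$, where $\dot{\mathcal W}$ is space-time white noise. Let $\Gamma$ be the continuum directed polymer from $(0,0)$ to $(0,1)$ [AKQ], with its law averaged over the environment.

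**Previous work.**

- Basu and Ganguly [BG] found the diffusive scale of conditioned geodesics in exponential last passage percolation.
- Liu [Liu] proved that, given $w(1)=L$, the pair $(\pi(s),w(s))$ is asymptotically Gaussian at one fixed time $s$. Liu, Ma and Tripathi [LMT] found the one-time limit near the endpoints.
- Liu and Wang [LW] found the conditional finite-dimensional limits of $\mathcal L(0,0;\cdot,\cdot)$. In [LW, §1.2] they made three conjectures, all conditional on $w(1)=L$: the rescaled process $(\pi,w)$ converges to two independent Brownian bridges; so do the argmax and max of $\mathcal L(0,0;\cdot,s)$; and the argmax is within $o(L^{-1/4})$ of $\pi(s)$.
- Ganguly, Hegde and Zhang [GHZ, Theorems 1.1 and 1.2] proved that $2L^{1/4}\pi$ given $w(1)>L$, and $2L^{1/4}\Gamma$ given $\log Z(0,0;0,1)>L$, converge weakly to a standard Brownian bridge.

The later papers [LZ, BCT, BT, LLY] concern the conditioned height function. To my knowledge, [GHZ] remains the best process-level result for the paths. It gives no rate, and it covers neither the weight process nor conditioning on small windows.

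**Theorem 1.** For every $D\ge1$ there are $C_D,L_D$ such that the following holds for $L\ge L_D$. Let $I$ be $(L,\infty)$, or any Borel subset of $[L-L^{-1/2},L+L^{-1/2}]$ of positive measure. Condition on $w(1)\in I$.

(a) There is a coupling with independent standard Brownian bridges $B_1,B_2$ such that, with probability at least $1-L^{-D}$,
$$\sup_{0\le s\le1}\Big(|2L^{1/4}\pi(s)-B_1(s)|+|L^{-1/4}(w(s)-sL)-B_2(s)|\Big)\le C_DL^{-3/4}(\log L)^{5/2}.$$

(b) With probability at least $1-L^{-D}$, for all $s\in[L^{-3/2},1-L^{-3/2}]$ and every maximizer $y$ of $\mathcal L(0,0;\cdot,s)$,
$$|y-\pi(s)|\le C_DL^{-1}\log L,\qquad 0\le \mathcal L(0,0;y,s)-w(s)\le C_DL^{-1/2}\log L.$$

(c) There is an absolute $c>0$ such that, under every coupling with a standard Brownian bridge $B$, we have $\|2L^{1/4}\pi-B\|_\infty\ge cL^{-3/4}\log L$ with probability tending to 1.

Liu and Wang define conditioning on $w(1)=L$ by taking $I=(L-\epsilon,L+\epsilon)$ and letting $\epsilon\downarrow0$. Our bounds are uniform in $\epsilon$, so they pass to any such limit. Thus (a) and (b) prove their three conjectures.

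**Theorem 2.** There are absolute constants $c,C>0$ such that the following holds conditionally on $\log Z(0,0;0,1)>L$. Some coupling with a standard Brownian bridge $B$ satisfies
$$\mathbb P\big(\|2L^{1/4}\Gamma-B\|_\infty\le CL^{-1/4}\log L\big)\to1,$$
and every coupling satisfies
$$\mathbb P\big(\|2L^{1/4}\Gamma-B\|_\infty\ge cL^{-1/4}\log L\big)\to1.$$

The two models therefore share a limit but approach it with different exponents. A factor $(\log L)^{3/2}$ remains between parts (a) and (c) of Theorem 1.

**Methods and credit.** For Theorem 1 we tilt exponentially, show that geodesic midpoints are conditionally almost Gaussian, and run the dyadic scheme of [KMT]. The combination of coalescence and shift invariance in Lemma 4 is an idea of [GHZ].

For Theorem 2 we shear the environment along an incompressible flow that preserves the free energy exactly and approximately rotates the mean path. Shears were used for tightness in [GHZ]. Invariance of stationary fields along incompressible flows is classical [PS]. The change of measure in Lemma 8 is the one used in [Ts]. We do not use the main theorems of [GHZ].

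## 2. Cited inputs

Throughout, $c,C$ are positive absolute constants that may change from line to line.

### The landscape

Write $\bar{\mathcal L}(x,s;y,t)=\mathcal L(x,s;y,t)+(x-y)^2/(t-s)$. For a duration $\tau$, put $S(a,b)=\mathcal L(a,0;b,\tau)$ and $A(y)=S(0,y)$.

**(L1)** [DOV] The landscape satisfies metric composition, is independent on disjoint time strips, and is invariant under time shifts, time reversal and 1:2:3 scaling. For fixed $s<t$, $\bar{\mathcal L}$ is stationary in $(x,y)\in\mathbb R^2$. The geodesic between fixed points is a.s. unique. Corollary 10.7 and Propositions 10.5 and 12.3 there give three bounds, each with its own random constant $R$.

- For all $u=(x,s;y,s+\tau)$,
$$|\bar{\mathcal L}(u)|\le R\tau^{1/3}\log^{4/3}\big(2(\|u\|+2)/\tau\big)\log^{2/3}(\|u\|+2),$$
where $\mathbb P(R>r)\le Ce^{-cr^{3/2}}$.
- Let $b\ge2$ and $\epsilon\le1$. On $[-b,b]^4\cap\{t-s\ge\epsilon\}$, moving space by $\delta$ and time by $\delta'\le(\epsilon/b)^3$ changes $\bar{\mathcal L}$ by at most
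$$R\big(\delta^{1/2}\log^{1/2}(4b/\delta)+\delta'^{1/3}\log^{2/3}(1/\delta')\big),$$
where $\mathbb P(R>r)\le C(b/\epsilon)^Ce^{-cr^{3/2}}$.
- For all $s,\delta$, $|\pi(s+\delta)-\pi(s)|\le R\delta^{2/3}\log^{1/3}(2/\delta)$, where $\mathbb P(R>r)\le Ce^{-cr^3}$.

**(L2)** [TW, BBD] The variable $\mathcal L(0,0;0,1)$ has the GUE Tracy–Widom law. Its density is decreasing for large $u$ and equals $c_0u^{-1}e^{-\frac43u^{3/2}}(1+O(u^{-3/2}))$ there. Its lower tail is at most $Ce^{-c|u|^3}$.

**(L3)** [CH1] The process $A$ is the top curve of a line ensemble with second curve $A_2$. Given the lower curves and $A$ outside an interval, $A$ on that interval is a rate-2 Brownian bridge conditioned to stay above $A_2$. In particular, it stochastically dominates the unconditioned bridge.

**(L4)** ([GH]; see [GHZ, Theorems 2.13 and 2.17].) Let $\tau=1$ and let $u$ be large. Given $A(0)=u$:

- for $0<a\le cu^{3/4}$, we have $\sup_{|y|\le\sqrt u}\big|A(y)-u+2\sqrt u|y|\big|\le au^{1/4}$ with probability at least $1-Ce^{-ca^2}$;
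- $\sup_{|y|\le\sqrt u}A_2(y)\le u/10$ with probability at least $1-Ce^{-cu^{3/2}}$.

**(L5)** [GHZ, Proposition 3.4] Let $\tau=1$ and $u>0$. Given $S(0,0)>u$, with probability at least $1-Ce^{-cu^{3/2}}$,
$$S(a,b)=S(a,0)+S(0,b)-S(0,0)\quad\text{for all }|a|,|b|\le10^{-6}\sqrt u.$$

**(L6)** ([BGW]; see [GHZ, Lemma 3.3].) If $a_1\ge\dots\ge a_m$ and $b_1\le\dots\le b_m$, then $(S(a_i,b_i))_i$ has the law of $(A(b_i-a_i))_i$.

### The polymer

**(P1)** [AKQ, AJRS] The field $Z$ is positive and continuous, satisfies the Chapman–Kolmogorov identity, is independent on disjoint strips, and is invariant under time shifts and reversal. The field $Z(x,s;y,t)e^{(x-y)^2/(t-s)}$ is stationary in $(x,y)$. Given $Z$, the finite-dimensional densities of $\Gamma$ are proportional to $\prod_iZ(x_{i-1},s_{i-1};x_i,s_i)$.

**(P2)** [CH2] Given its values at the ends of an interval, $A=\log Z(0,0;\cdot,\tau)$ stochastically dominates the rate-2 Brownian bridge with those endpoints. This follows from the Gibbs property and the monotone coupling.

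**(P3)** [BC] The moment $\mathbb E\prod_{i\le q}Z(x_i,s;y_i,t)$ is the Feynman–Kac kernel of $q$ independent rate-$\frac12$ Brownian motions $b_i$ with weight $\exp(\sum_{i<j}\ell_{ij})$. Here $\ell_{ij}$ is the local time of $b_i-b_j$ at 0.

**(P4)** Let $G=\log Z(0,0;0,1)$ and let $L$ be large. By [GH, Theorem 2],
$$\mathbb P(G>L)\ge\exp\big(-\tfrac43L^{3/2}-C\sqrt L\log L\big).$$
By [GHZ, Theorem 4.1], for $0<\delta<L^{1/4}$,
$$\mathbb P(G>L+\delta\mid G>L)=\exp\big(-2\delta\sqrt L+O(\delta L^{-1/4}\log L+L^{-3/2})\big).$$
For larger $\delta$ this probability is at most $e^{-c\delta\sqrt L}$.

All our localization estimates come from the following inequality.

**Lemma 1.** In either model, for all $q,\tau>0$ and $y,y'\in\mathbb R$, with $\bar y=(y+y')/2$,
$$\mathbb Ee^{\frac q2(A(y)+A(y'))}\le e^{-q^2|y-y'|/4}\,e^{-q\bar y^2/\tau}\,\mathbb Ee^{qA(0)}.$$

*Proof.* By (L3) or (P2), given $A(y)$ and $A(y')$, the value $A(\bar y)$ dominates a Gaussian with mean $\frac12(A(y)+A(y'))$ and variance $|y-y'|/2$. Take exponential moments, and use that $A(\bar y)+\bar y^2/\tau$ has the law of $A(0)$. ∎

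## 3. Proof of Theorem 1

### 3.1 Rescaling and tilting

Put $T=L^{3/2}$. Let $X$ be the geodesic from $(0,0)$ to $(0,T)$, and set
$$W(t)=\mathcal L(0,0;X(t),t),\qquad G=W(T),\qquad V(t)=\big(2X(t),\,W(t)-tG/T\big).$$
By scaling we may identify $X(sT)=L\pi(s)$ and $W(sT)=L^{1/2}w(s)$. The conditioning becomes $G\in I$, where now $I=(T,\infty)$ or $I\subset[T-1,T+1]$.

Let $K=\kappa\log T$, where $\kappa\ge1$ will be chosen later and $T\ge T_0(\kappa)$. Call a quantity **negligible** if it is at most $T^Ce^{-cK}$. The constants $c,C$ never depend on $\kappa$.

Define
$$M(\tau)=\mathbb Ee^{2\mathcal L(0,0;0,\tau)},\qquad d\mathbb P_\tau=M(\tau)^{-1}e^{2\mathcal L(0,0;0,\tau)}\,d\mathbb P.$$
For $h=\tau+z\sqrt\tau$ with $|z|\le\sqrt\tau/2$, the concave function $2h-\frac43h^{3/2}\tau^{-1/2}$ equals $\frac23\tau-z^2/2+O(|z|^3/\sqrt\tau)$. Hence (L2) and Laplace's method give, for all $\tau>0$,
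$$M(\tau)\asymp(1+\tau)^{-1/2}e^{2\tau/3},\qquad \mathbb Ee^{\lambda\mathcal L(0,0;0,\tau)}\le Ce^{C\tau}\quad(0\le\lambda\le4).\tag{1}$$
They also give two facts about $h=\mathcal L(0,0;0,\tau)$ under $\mathbb P_\tau$. First, outside a negligible event,
$$|h-\tau|\le C(\sqrt{K\tau}+K).\tag{2}$$
For $\tau\le K$ this follows from (1) and Markov's inequality. Second, for $\tau\ge K^3$ and on the range (2),
$$\text{the density of }h\text{ is }e^{O(K^{3/2}/\sqrt\tau)}\text{ times that of }\mathcal N(\tau,\tau).\tag{3}$$

Put $\eta=T^{-20}$. Let $\Omega$ be the event that the following hold.

- **(R1)** $|X|\le T^2$, and $|X(t)-X(t')|+|W(t)-W(t')|\le1$ whenever $|t-t'|\le T^{-10}$.
- **(R2)** For $|x|,|y|\le2T^2$ and $s,t\in[0,T]$ with $t-s\ge T^{-11}$, moving $x,y$ by at most $\eta$ changes $\mathcal L(x,s;y,t)$ by at most $1/4$.
- **(R3)** For $t\in[1,T]$, all maximizers of $\mathcal L(0,0;\cdot,t)$ lie in $[-T^2,T^2]$. On that interval the profile changes by at most 1 when $t$ moves by at most $T^{-10}$.

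These hold when the three random constants in (L1) are at most $T^2$, $T^2$ and $T$ respectively. For the second bound, take $b=3T^2$ and $\epsilon\in\{T^{-11},1\}$. Thus $\mathbb P(\Omega^c)\le e^{-cT^3}$. By (1) and Cauchy–Schwarz, also $\mathbb P_T(\Omega^c)\le e^{-cT^3}$.

### 3.2 A measure with independent strips

Fix times $0=s_0<s_1<\dots<s_{r+1}=T$, with $r\le3$ and gaps $\tau_i=s_i-s_{i-1}\ge T^{-11}$. For $x\in\mathbb R^r$, with $x_0=x_{r+1}=0$, put
$$h_i=\mathcal L(x_{i-1},s_{i-1};x_i,s_i),\qquad H(x)=\sum_ih_i,\qquad \nu_i=(x_i-x_{i-1})/\tau_i.$$
Then $G=\max H$, and the maximum is attained only at $\mathbf X=(X(s_1),\dots,X(s_r))$.

On pairs consisting of a point $x$ and a landscape, define the probability measure
$$d\mathbb Q=N^{-1}e^{2H(x)}\,dx\,d\mathbb P.$$
By (L1), $N=\prod_iM(\tau_i)\int e^{-2\sum_i\nu_i^2\tau_i}dx$. So (1) gives $T^{-C}\le N/M(T)\le T^C$.

Again by (L1), under $\mathbb Q$ the vector $2x$ is a standard Brownian bridge on $[0,T]$ sampled at the times $s_i$. Given $x$, the strips are independent, and
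$$\mathcal L(x_{i-1}+a,s_{i-1};x_i+b,s_i)=S_i(a,b)-\nu_i^2\tau_i-2\nu_i(b-a),\tag{4}$$
where $S_i$ has the law of $\mathcal L(\cdot,0;\cdot,\tau_i)$ under $\mathbb P_{\tau_i}$.

Let $\hat{\mathbb P}$ be the law under which the landscape has law $\mathbb P_T$ and $x$ is uniform on $\mathbf X+[0,\eta]^r$. Then
$$\frac{d\hat{\mathbb P}}{d\mathbb Q}=\frac{N}{M(T)\eta^r}\,e^{2(G-H(x))}\,\mathbf 1\{x-\mathbf X\in[0,\eta]^r\}.\tag{5}$$
On $\Omega$, whenever this indicator equals 1,
$$|W(s_i)-W(s_{i-1})-h_i|\le\tfrac14,\qquad G-H(x)\le1.\tag{6}$$
Consequently, for every event $E$,
$$\hat{\mathbb P}(E\cap\Omega)\le T^C\,\mathbb Q(E).\tag{7}$$

**Lemma 2.** The probability $\mathbb Q(\Omega^c\cup\{\|x-\mathbf X\|_\infty>K\})$ is negligible.

*Proof.* We may discard the negligible event $\|x\|_\infty>T$. Since $H\le G$,
$$\mathbb Q(\Omega^c,\ \|x\|_\infty\le T)\le T^C\mathbb P_T(\Omega^c).$$

Fix $i$ and let $F(y)=\mathcal L(0,0;y,s_i)+\mathcal L(y,s_i;0,T)$. We always have $H(x)\le F(x_i)$. On $\Omega$ we also have $H(x)\le G\le F(y)+1$ for $y\in X(s_i)+[0,\eta]$. Hence, on $\Omega\cap\{|x_i-X(s_i)|>K\}$,
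$$e^{2H(x)}\le\frac e\eta\int_{|y-x_i|\ge K-1}e^{F(x_i)+F(y)}\,dy.$$
Lemma 1 with $q=2$, applied to the two independent summands of $F$, gives
$$\mathbb Ee^{F(x_i)+F(y)}\le e^{-2|y-x_i|}M(s_i)M(T-s_i).$$
Integrate over $y$ and over $\|x\|_\infty\le T$, and divide by $N$. The result is at most $T^Ce^{-2K}$. ∎

**Lemma 3.** Under $\mathbb P_T$, outside a negligible event,
$$|V(t)-V(s)|\le C\big(\sqrt{K|t-s|}+K\big)\quad\text{for all }s,t\in[0,T],\tag{8}$$
and for all $t\in[1,T-1]$ and all maximizers $y$ of $\mathcal L(0,0;\cdot,t)$,
$$|y-X(t)|+|\mathcal L(0,0;y,t)-W(t)|\le CK.\tag{9}$$

*Proof.* Partition $[0,T]$ by an equally spaced grid with spacing in $[T^{-11},T^{-10}]$.

For grid points $s<t$, apply the construction above to the times $\{0,s,t,T\}$. Consider the strip $[s,t]$, with length $\tau$, slope $\nu$ and weight $h$. Outside a $\mathbb Q$-negligible event, $\nu^2\tau\le K$ and, by (2) and (4), $|h-\tau|\le C(\sqrt{K\tau}+K)$. Now use (6), (7), and the bound $|G-T|\le C\sqrt{KT}$ from (2). This gives (8) for $s,t$. A union bound and (R1) give it for all times.

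For a grid point $t\in[1,T-1]$, use the times $\{0,t,T\}$ and put $A=\mathcal L(0,0;\cdot,t)$. By Lemma 1,
$$\mathbb E_{\mathbb Q}\int e^{A(y)-A(x)+|y-x|/2}dy\le\frac{M(t)M(T-t)}N\iint e^{-|y-x|/2-2x^2/(T-t)}\,dx\,dy\le T^C.$$
By Markov's inequality and (7), the integral is at most $e^K$ outside a $\hat{\mathbb P}$-negligible event. Restricting it to $[y,y+\eta]$ and using (R2) gives
$$A(y)-W(t)+\tfrac12|y-X(t)|\le CK\qquad(|y|\le T^2).$$
A union bound, (R1) and (R3) extend this to all $t\in[1,T-1]$. Any maximizer lies in $[-T^2,T^2]$ and satisfies $A(y)\ge W(t)$, so (9) follows. ∎

### 3.3 Midpoints are conditionally almost Gaussian

Fix $\tau\in[K^3,T]$ and put $\epsilon=K^{3/2}\tau^{-1/2}\le1$. For finite measures, write $\mu\approx\lambda$ if there is a negligible $\delta$ such that, for all measurable $E$,
$$\mu(E)\le e^{C\epsilon}\lambda(E)+\delta,\qquad\lambda(E)\le e^{C\epsilon}\mu(E)+\delta.$$
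This relation is preserved by push-forward, by negligible changes in total variation, and by multiplying both measures by a function with values in $[0,T^C]$. Two probability laws of a pair are related if their first marginals are related and their conditional laws are related outside a negligible set.

**Lemma 4.** There is a law $\mathsf R$ on $C([-K,K]^2)$, depending only on $K$, with the following property. For $|\nu|\le\sqrt{K/\tau}$, set
$$h=S(0,0)-\nu^2\tau,\qquad\sigma(a,b)=S(a,b)-S(0,0)-2\nu(b-a).$$
Then, under $\mathbb P_\tau$, $\mathrm{Law}(h,\sigma)\approx\mathcal N(\tau,\tau)\otimes\mathsf R$.

*Proof.* **Reduction to one variable.** Define $\gamma:[-2K,2K]\to[-K,K]^2$ by
$$\gamma(y)=\begin{cases}(-K-y,-K),&y\le-K,\\(0,y),&|y|\le K,\\(K-y,K),&y\ge K.\end{cases}$$
By (L6), $S\circ\gamma$ has the law of $A$ on $[-2K,2K]$. This remains true under $\mathbb P_\tau$, because both processes equal $S(0,0)$ at 0.

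Since $e^{2z}=\int_{-\infty}^z2e^{2u}du$, the law $\mathbb P_\tau$ is a mixture of the laws $\mathbb P(\cdot\mid S(0,0)>u)$. The mixing variable $u$ is $S(0,0)$ minus an independent exponential of rate 2. By (2), it exceeds $\tau/2$ outside a negligible event.

So by (L5), rescaled to duration $\tau$, we have $\sigma(a,b)=\sigma(a,0)+\sigma(0,b)$ on $[-K,K]^2$ outside a negligible event. In that case $\sigma(a,0)=\sigma(a,\mp K)-\sigma(0,\mp K)$ for $\pm a\ge0$. Thus $\sigma$ is a fixed function of $\sigma\circ\gamma$.

Put $Y(y)=A(y)-A(0)-2\nu y+2|y|$. It now suffices to show
$$\mathrm{Law}\big(h,Y|_{[-2K,2K]}\big)\approx\mathcal N(\tau,\tau)\otimes\mathrm{Law}(\text{two-sided rate-2 Brownian motion}).$$

**Brownian comparison.** The first marginals are related by (2) and (3). Indeed, the shift $\nu^2\tau\le K$ changes the Gaussian log-density by $O(\epsilon)$ on the range (2).

Condition on $A(0)=\tau+O(\sqrt{K\tau})$; the tilt then has no further effect. Apply (L4), rescaled, with $a=\sqrt K$. Outside a negligible event,
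$$A(\pm\tau/4)=A(0)-\tau/2+O(\sqrt{K\tau}),\qquad\sup_{|y|\le\tau/4}A_2(y)\le\tau/5.$$
Condition also on $A(\pm\tau/4)$ and $A_2$. Free bridges on $[-\tau/4,0]$ and $[0,\tau/4]$ with these endpoints hit $A_2$ with probability at most $Ce^{-c\tau}$. By (L3), up to negligible total variation, the two halves of $Y$ are independent rate-2 bridges of length $\tau/4$. Each runs from 0 to a value $d=O(\sqrt{K\tau})$.

On $[0,2K]$, such a bridge has density
$$(1-8K/\tau)^{-1/2}\exp\Big(\frac{d^2}\tau-\frac{(d-z)^2}{\tau-8K}\Big)$$
with respect to rate-2 Brownian motion, where $z$ is the value at $2K$. For $|z|\le K$ this is $e^{O(\epsilon)}$. The event $|z|>K$ is negligible under both laws. ∎

**Lemma 5.** Let $[s,t]$ be a dyadic subinterval of $[0,T]$ with midpoint $m$ and length $2\tau\ge2K^3$. On an extension of $\mathbb P_T$ there is a standard Gaussian vector $\mathbf g\in\mathbb R^2$, independent of $(G,V|_{[0,s]\cup[t,T]})$, such that outside a negligible event
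$$\Big|V(m)-\tfrac12\big(V(s)+V(t)\big)-\sqrt{\tau/2}\,\mathbf g\Big|\le CK^{3/2}.\tag{10}$$

*Proof.* Use §3.2 with the times $\{0,s,m,t,T\}$, and label the coordinates of $x$ by their times. Thus $x_s=0$ if $s=0$, and $x_t=0$ if $t=T$.

Let $h_-,h_+$ be the weights of the strips $[s,m]$ and $[m,t]$. Let $\sigma_\pm$ be the corresponding left sides of (4) minus $h_\pm$, restricted to $[-K,K]^2$. Let $\mathcal D$ consist of the landscape on the strips $[0,s]$ and $[t,T]$, together with $x_s$, $x_t$, $h_-+h_+$, $\sigma_-$ and $\sigma_+$. Put
$$\zeta=\sqrt{2/\tau}\,\Big(2x_m-x_s-x_t,\ \tfrac12(h_--h_+)\Big).$$

**Step 1: the law under $\mathbb Q$.** The coordinate $\zeta_1$ is standard normal and independent of $x_s,x_t$ and the outer strips. Both inner slopes are at most $\sqrt{K/\tau}$ in absolute value outside a negligible event. By (4) and Lemma 4 we may, up to $\approx$, replace $(h_\pm,\sigma_\pm)$ by independent samples from $\mathcal N(\tau,\tau)\otimes\mathsf R$, independent of everything else. The sum and difference of two i.i.d. Gaussians are independent. Hence, for some law $\lambda_0$,
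$$\mathrm{Law}_{\mathbb Q}(\mathcal D,\zeta)\approx\lambda_0\otimes\mathcal N(0,\mathrm{Id}_2).\tag{11}$$

**Step 2: the law under $\hat{\mathbb P}$.** The function $y\mapsto H(x+y)$ on $[-K,K]^r$ is determined by $\mathcal D$. Let $y^*$ be its lexicographically first maximizer, and put $\beta=H(x+y^*)-H(x)$. Define
$$\Delta=\frac N{M(T)\eta^r}\,e^{2\beta}\,\mathbf 1\{-y^*\in[0,\eta]^r,\ \beta\le1\}.$$
This is a function of $\mathcal D$ bounded by $T^C$. On $\Omega\cap\{\|x-\mathbf X\|_\infty\le K\}$ we have $\mathbf X=x+y^*$, so $\Delta$ equals the density (5) there. The complement of this event is negligible under $\hat{\mathbb P}$, and also under $\Delta\,d\mathbb Q$ by Lemma 2. Multiplying (11) by $\Delta$ gives
$$\mu:=\mathrm{Law}_{\hat{\mathbb P}}(\mathcal D,\zeta)\approx\lambda:=(\Delta\lambda_0)\otimes\mathcal N(0,\mathrm{Id}_2).$$

**Step 3: quantile coupling.** Truncate the density of the absolutely continuous part of $\mu$ with respect to $\lambda$ to $[e^{-C\epsilon},e^{C\epsilon}]$, and normalize. This gives a probability measure $\mu'$ at negligible total variation distance from $\mu$.

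Under $\mu'$, the conditional densities of $\zeta_1$ given $\mathcal D$, and of $\zeta_2$ given $(\mathcal D,\zeta_1)$, are everywhere within factors $e^{\pm C\epsilon}$ of the standard normal density. Let $F_1,F_2$ be their distribution functions, let $\Phi$ be the standard normal one, and put $\mathbf g'_i=\Phi^{-1}(F_i(\zeta_i))$. Under $\mu'$, the vector $\mathbf g'$ is standard Gaussian and independent of $\mathcal D$. Moreover,
$$\Big|\log\frac{F_i}{1-F_i}-\log\frac\Phi{1-\Phi}\Big|\le C\epsilon.$$
The derivative of $\log(\Phi/(1-\Phi))$ is bounded below by a positive constant, so $|\mathbf g'-\zeta|\le C\epsilon$.

Under $\hat{\mathbb P}$, the law of $(\mathcal D,\mathbf g')$ is therefore at negligible distance from $\mathrm{Law}(\mathcal D)\otimes\mathcal N(0,\mathrm{Id}_2)$. A maximal coupling conditional on $\mathcal D$ gives a standard Gaussian $\mathbf g$, exactly independent of $\mathcal D$, that equals $\mathbf g'$ outside a negligible event.

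Under $\hat{\mathbb P}$ we have $\mathbf X=x+y^*$ almost surely. Thus $\mathcal D$ determines $G$, $X(s)$ and $X(t)$. By uniqueness of the geodesic it also determines $V$ outside $(s,t)$. Finally, (6) shows that $V(m)-\frac12(V(s)+V(t))=\sqrt{\tau/2}\,\zeta+O(1)$ on $\Omega$. Since $\sqrt\tau\,\epsilon=K^{3/2}$, this proves (10). ∎

**Proposition 6.** On an extension of $\mathbb P_T$ there is a standard planar Brownian bridge $\mathbf B$ on $[0,T]$, independent of $G$, such that $\|V-\mathbf B\|_\infty\le CK^{5/2}$ outside a negligible event.

*Proof.* List the dyadic intervals of length at least $2K^3$ in order of decreasing length. There are at most $T$ of them. Let $m_1,m_2,\dots$ be their midpoints, and put $\mathcal V_j=(G,V(m_1),\dots,V(m_j))$.

No earlier midpoint lies in the interior of the $j$th interval. So Lemma 5 gives a joint law of $(\mathcal V_j,\mathbf g_j)$ under which $\mathbf g_j$ is independent of $\mathcal V_{j-1}$ and (10) holds outside a negligible event. Sample each $\mathbf g_j$ from its conditional law given $\mathcal V_j$, using fresh randomness. The variables $G,\mathbf g_1,\dots,\mathbf g_{j-1}$ are functions of $\mathcal V_{j-1}$ and the earlier randomness. Hence $G,\mathbf g_1,\mathbf g_2,\dots$ are independent.

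Use the $\mathbf g_j$ as normalized midpoint displacements in Lévy's construction of $\mathbf B$, and complete the construction independently. By (10), each generation increases the maximal error at dyadic points by at most $CK^{3/2}$. There are at most $CK$ generations.

The final intervals have length less than $2K^3$. By (8) and Gaussian bounds, $V$ and $\mathbf B$ oscillate by at most $CK^2$ on each of them, outside a negligible event. ∎

### 3.4 Removing the tilt

Let $\mathcal G$ be generated by the landscape on the strip $[0,T-1]$ and by $X(T-1)$. It determines $(X,W)$ on $[0,T-1]$ and the event (9).

**Lemma 7.** Fix $D\ge1$ and put $\delta=T^{-D-3}$. For $I\subset[T-1,T+1]$ with $|I|>0$, define
$$\phi(z)=\delta^{-1}\int_0^\delta\mathbf 1_I(z-u)\,du,\qquad d\mathbb P^\phi=\frac{\phi(G)}{\mathbb E\phi(G)}\,d\mathbb P.$$
For large $T$, uniformly in $I$, we have $d\mathbb P^\phi/d\mathbb P_T\le T^C/\delta$. Moreover, on $\mathcal G$ the laws $\mathbb P^\phi$ and $\mathbb P(\cdot\mid G\in I)$ are within $3T^{-D-1}$ in total variation.

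*Proof.* We have $\phi\le|I|/\delta$, and (L2) gives
$$c|I|T^{-1}e^{-4T/3}\le\mathbb E\phi(G)\le\mathbb P(G\in I).\tag{12}$$
Together with (1), this proves the first claim.

Let $A^*(y)=\mathcal L(y,T-1;0,T)$. This process is independent of the earlier strip and satisfies (L3). For $j\in\mathbb Z$, let $\psi_j$ equal 1 on $[j,j+1]$, vanish outside $(j-1,j+2)$, and be linear in between. Put
$$\xi_j=\tfrac12\big(A^*(j)+A^*(j+1)-A^*(j-1)-A^*(j+2)\big).$$
If $A^*$ were a free rate-2 bridge on $[j-1,j+2]$, then $\xi_j$ would be standard normal and independent of $A^*-\xi_j\psi_j$. So condition on $A^*-\xi_j\psi_j$, the lower curves, and the earlier strip. By (L3), $\xi_j$ is then a standard normal conditioned to exceed a threshold.

If $X(T-1)\in[j,j+1)$, increasing $\xi_j$ by $u>0$ leaves $X(T-1)$ unchanged and increases $G$ by exactly $u$. Also $e^{-(z-u)^2/2}\le e^{uz}e^{-z^2/2}$. Change variables and sum over $j$. With $\xi=\xi_{\lfloor X(T-1)\rfloor}$, we obtain for every $E\in\mathcal G$
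$$\mathbb P(E,\ G\in I)\le\mathbb E[e^{u\xi};\ E,\ G\in I+u].$$
Averaging over $u\in[0,\delta]$ gives
$$\mathbb P(E,\ G\in I)\le e^{\delta T^2}\,\mathbb E[\phi(G);E]+|I|\delta^{-1}\,\mathbb E[e^\xi;\ \xi>T^2].$$

By stationarity and (L2), the $\xi_j$ are identically distributed with tails at most $Ce^{-cr^{3/2}}$. By (L1), $\sum_j\mathbb P(\lfloor X(T-1)\rfloor=j)^{1/2}\le CT$. Cauchy–Schwarz for each $j$ now gives $\mathbb E[e^\xi;\xi>T^2]\le e^{-cT^3}$.

By (12), $\mathbb P(E\mid G\in I)\le e^{\delta T^2}\mathbb P^\phi(E)+e^{-cT^3}$ for all $E\in\mathcal G$. This proves the second claim. ∎

**Proof of Theorem 1(a) and (b).** Choose $\kappa=\kappa(D)$ so large that the negligible probabilities above, multiplied by $T^C/\delta$, are at most $T^{-D-1}$. Reweighting by a function of $G$ does not change the law of $\mathbf B$, since $\mathbf B$ is independent of $G$.

Suppose $I=(T,\infty)$. By (1) and (L2), the conditioned law has density at most $T^C$ with respect to $\mathbb P_T$. Under it, $G-T\le K$ outside a negligible event. Proposition 6 and Lemma 3 then give (9) and
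$$\sup_{0\le t\le T}\big|(2X(t),W(t)-t)-\mathbf B(t)\big|\le CK^{5/2},\tag{13}$$
with probability at least $1-CT^{-D-1}$.

Suppose $I\subset[T-1,T+1]$. The same conclusions hold under $\mathbb P^\phi$, and (8) also gives $|X|+|W|\le CK$ on $[0,1]$. By Lemma 7 and a maximal coupling of the $\mathcal G$-data, three statements transfer to $\mathbb P(\cdot\mid G\in I)$: the bound (9), the bound (13) on $[0,T-1]$, and the bound on $[0,1]$.

This conditioned law is invariant under time reversal. So, with the same probability, $|X|+|G-W|\le CK$ on $[T-1,T]$. Also $|\mathbf B|\le K$ there outside a negligible event. Hence (13) holds in full with probability at least $1-CT^{-D-1}$.

Dividing (13) by $\sqrt T=L^{3/4}$ gives (a). Rescaling (9) gives (b). ∎

### 3.5 Proof of Theorem 1(c)

Take $D=1$, so that $\kappa$ is an absolute constant. Put $\ell=\log T$. Let $\theta$ be a negative power of 2, to be fixed below, and take $T$ large depending on $\theta$.

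Consider a strip $[t,t+\ell]$ with $t=i\ell$ and $1\le i\le T/(2\ell)$. Let $E$ be the event that
$$|\bar{\mathcal L}(x,r;y,r')|>C_1(r'-r)^{1/3}\ell^{2/3}$$
for some $|x|,|y|\le T^2$ and some $r<r'$ in $[t,t+\ell]\cap\theta\ell\mathbb Z$. Scaling, stationarity, the first bound in (L1) and a union bound give
$$\mathbb P(E)\le C\theta^{-2}T^4e^{-cC_1^{3/2}\ell}.$$

Use §3.2 with the times $\{0,t,t+\ell,T\}$. Given $x$, the $\mathbb Q$-law of this strip has a density with respect to $\mathbb P$ whose $L^2$ norm is at most $Ce^{C\ell}\le T^C$, by (1). By (7),
$$\mathbb P_T(E\cap\Omega)\le T^C\mathbb P(E)^{1/2}.$$
Choose the absolute constant $C_1$ large. Then, with probability tending to 1 under both $\mathbb P^\phi$ and $\mathbb P(\cdot\mid G>T)$, the events $\Omega$ and (8) hold and $E$ occurs in no strip.

On this event put $\nu(u)=(X(t+u)-X(t))/u$. The geodesic weight on $[t,t+2u]$ is the sum of the weights on its two halves. Comparing the parabolic terms gives, for $u=\theta\ell,2\theta\ell,\dots,\ell/2$,
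$$2u\big(\nu(u)-\nu(2u)\big)^2\le4C_1u^{1/3}\ell^{2/3}.$$
Thus $|\nu(u)-\nu(2u)|\le C(\ell/u)^{1/3}$. Also $|\nu(\ell)|\le C$ by (8). Summing over the dyadic scales gives
$$|X(i\ell+\theta\ell)-X(i\ell)|\le C_2\theta^{2/3}\ell\quad\text{for all }1\le i\le T/(2\ell),$$
where $C_2$ does not depend on $\theta$. This last event lies in $\mathcal G$. By Lemma 7, it has probability tending to 1 under every conditioning in Theorem 1.

For a standard Brownian bridge $B$ on $[0,T]$, the largest of the corresponding increments is $(\sqrt{2\theta}+o(1))\ell$ in probability. Choose $\theta$ with $2C_2\theta^{2/3}\le\sqrt\theta/2$. Under any coupling, $\|2X-B\|_\infty\ge\sqrt\theta\,\ell/4$ with probability tending to 1. Divide by $\sqrt T$. ∎

## 4. Proof of Theorem 2

We reset the notation. Write $Z=Z(0,0;0,1)$, $G=\log Z$ and $\mathbb P_L=\mathbb P(\cdot\mid G>L)$. Let $\langle\cdot\rangle$ denote the polymer average in a fixed environment, and put $m(s)=\langle\Gamma(s)\rangle$. Set
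$$p=2\sqrt L,\qquad q=\lceil p\rceil,\qquad\varrho=p^{-1}\log p,\qquad n=\lfloor p/\log p\rfloor.$$
Since $\sqrt{2p}=2L^{1/4}$, we must show that the optimal size of $\|\Gamma-B/\sqrt{2p}\|_\infty$ is of order $\varrho$.

We have $q^3/12-qL+\frac43L^{3/2}=(q-p)^2(q+2p)/12=O(q)$. So (P4) gives, for every random variable $R\ge0$,
$$\mathbb E_LR\le q^{Cq}e^{-q^3/12}\,\mathbb E[Z^qR].\tag{14}$$

### 4.1 Moments and the lower bound

Let $\mathbf P^*$ be the law of the system
$$db_i=-\tfrac12\alpha_i\,dt+d\beta_i,\qquad\alpha_i=\sum_{j\ne i}\mathrm{sgn}(b_i-b_j),\qquad b_i(0)=0,$$
where $\beta_1,\dots,\beta_q$ are independent rate-$\frac12$ Brownian motions.

**Lemma 8.** Let $q^{-2}<t\le1$ and $t'=t-q^{-2}$. Let $\mathcal E$ be a set of paths depending on finitely many times in $[0,t']$. Let $Z_t(\mathcal E)$ be the partition function from $(0,0)$ to $(0,t)$ restricted to $\mathcal E$. Then
$$\mathbb EZ_t(\mathcal E)^q\le(Cq)^qe^{tq^3/12}\,\mathbf P^*(b_1,\dots,b_q\in\mathcal E).\tag{15}$$
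Moreover, $\|Z(0,0;0,t)\|_q\le Cq\,t^{-1/2}e^{tq^2/12}$ for all $t\in(0,1]$.

*Proof.* The $j$th Wiener chaos of $\sqrt t\,Z(0,0;0,t)$ has $L^2$ norm at most $C^{j+1}t^{j/4}(j!)^{-1/4}$. Hypercontractivity therefore gives $\|Z(0,0;0,t)\|_q\le Ct^{-1/2}$ for $t\le q^{-2}$. By (P1) and Hölder's inequality,
$$\mathbb E\prod_iZ(x_i,t';0,t)\le(Cq)^qe^{-q^2\sum_ix_i^2}.$$
By (P1) and (P3), with $\mathbf E$ denoting expectation for independent rate-$\frac12$ Brownian motions,
$$\mathbb EZ_t(\mathcal E)^q\le(Cq)^q\,\mathbf E\Big[\prod_i\mathbf 1_{\mathcal E}(b_i)\exp\Big(\sum_{i<j}\ell_{ij}(t')-q^2\sum_ib_i(t')^2\Big)\Big].$$
Tanaka's formula gives
$$\sum_{i<j}\ell_{ij}(t')=\sum_i\alpha_i(t')b_i(t')-\sum_i\int_0^{t'}\alpha_i\,db_i.$$
When the particles are distinct, $\sum_i\alpha_i^2=(q^3-q)/3$. In particular, $\sum_i(\alpha_ib_i-q^2b_i^2)\le q$. By Girsanov's theorem,
$$\exp\Big(-\sum_i\int_0^{t'}\alpha_i\,db_i-t'(q^3-q)/12\Big)$$
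is the density of $\mathbf P^*$ up to time $t'$. This proves (15).

The last claim follows from (15) without restriction when $t>q^{-2}$, and from the hypercontractive bound otherwise. ∎

**Proof of the lower bound in Theorem 2.** Put $u=\log q/(4q^2)$. Let $\mathcal E$ be the set of paths whose increments over all intervals $[ju,(j+1)u]\subset[0,\frac12]$ are at most $qu$ in absolute value.

The drifts under $\mathbf P^*$ are at most $q/2$ in absolute value. So $b_i\in\mathcal E$ forces the corresponding increments of $\beta_i$ to be at most $\frac32qu$ in absolute value. Over all $i$ there are at least $q^3/\log q$ such increments. They are independent, and each violates this bound with probability $q^{-9/16+o(1)}$. Hence
$$\mathbf P^*(b_1,\dots,b_q\in\mathcal E)\le e^{-q^2}.$$
By (14) and (15), $\mathbb E_L[\langle\mathbf 1_{\mathcal E}\rangle^q]\le q^{Cq}e^{-q^2}$. Jensen's inequality gives $\mathbb E_L\langle\mathbf 1_{\mathcal E}\rangle\le q^Ce^{-q}$.

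Thus, with probability tending to 1, one of these increments of $\Gamma$ exceeds $qu\ge c\varrho$ in absolute value. With probability tending to 1, all the corresponding increments of $B/\sqrt{2p}$ are $O(q^{-3/2}\log q)=o(\varrho)$. This proves the lower bound for every coupling. ∎

### 4.2 Localization around the mean path

**Lemma 9.** For $s\in[p^{-10},1-p^{-10}]$, we have $\mathbb E_L\langle e^{p|\Gamma(s)-m(s)|/2}\rangle\le p^C$.

*Proof.* Let $e^{F(y)}=Z(0,0;y,s)Z(y,s;0,1)$. Lemmas 1 and 8, applied to the two independent factors, give
$$\|e^{F(y)+F(y')}\|_{q/2}\le q^Ce^{q^2/6}\,e^{-q|y-y'|-2\bar y^2}.$$
Let $\Gamma'$ be an independent polymer in the same environment, and put $R=\langle e^{q|\Gamma(s)-\Gamma'(s)|/2}\rangle$. Then
$$Z^2R=\iint e^{F(y)+F(y')+q|y-y'|/2}\,dy\,dy'.$$
Minkowski's inequality gives $\|Z^2R\|_{q/2}\le q^Ce^{q^2/6}$. By (14), $\mathbb E_LR^{q/2}\le q^{Cq}$, and so $\mathbb E_LR\le q^C$. Apply Jensen's inequality in $\Gamma'$. ∎

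Let $\mathcal T=[0,1]\cap n^{-10}\mathbb Z$ and $\Lambda=\max_{\mathcal T}|\Gamma-m|$. Summing Lemma 9 over $\mathcal T$ gives $\mathbb E_L\langle e^{p\Lambda/2}\rangle\le p^C$. Therefore
$$\mathbb E_L\langle\Lambda^4\rangle\le C\varrho^4,\qquad\Lambda\le C\varrho\ \text{ with probability tending to }1.\tag{16}$$

By (P1) and the first-moment case of (P3), $\mathbb E[Z\langle\cdot\rangle]/\mathbb EZ$ is the law of a rate-$\frac12$ Brownian bridge. By (P4), the conditioned law of $\Gamma$ has density at most $e^{Cp^3}$ with respect to it. The free bridge oscillates by more than $1/p$ in some cell of $\mathcal T$ with probability at most $e^{-cp^7}$. So, with probability tending to 1,
$$\Gamma\text{ oscillates by at most }1/p\text{ in every cell of }\mathcal T.\tag{17}$$

### 4.3 The free energy as a function of the shear

Put $k=n-1$. View $\mathbb R^k$ as the space of paths sampled at the times $i/n$, with $x_0=x_n=0$. Equip it with the inner product
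$$(x,y)=n\sum_{i=1}^n(x_i-x_{i-1})(y_i-y_{i-1}).$$
The norm $|\cdot|$, gradients and rotations all refer to this inner product. We have $\|x\|_\infty\le|x|\le2n\|x\|_\infty$. A standard Gaussian vector in this space is a standard Brownian bridge sampled at the times $i/n$.

By (P1), the field
$$Y(x)=e^{|x|^2}\prod_{i=1}^nZ\big(x_{i-1},\tfrac{i-1}n;x_i,\tfrac in\big)$$
is stationary on $\mathbb R^k$. Define the stationary fields
$$U(f)=\log\int Y(f+x)e^{-|x|^2}dx,\qquad v(f)=\tfrac12\nabla U(f),\qquad\Sigma(f)=\mathrm{Id}+\nabla v(f).$$
The function $U(f)+|f|^2=\log\int Y(x)e^{-|x|^2+2(x,f)}dx$ is convex. It is at most $2|f|^2+\log\int Y(x)e^{-|x|^2/2}dx$, and the last integral is a.s. finite. Hence $U$ is smooth and $v$ grows at most linearly.

At $f=0$, which we omit from the notation,
$$U=G,\qquad v=(m(i/n))_i,\qquad\Sigma z=2\langle(y,z)\,y\rangle,\quad\text{where }y=(\Gamma(i/n)-m(i/n))_i.$$

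**Increments of $m$.** Jensen's inequality gives $U(f)\ge G+2(v,f)-|f|^2$. If $e$ is a unit vector and $(v,e)>a>0$, then $U(ae)>G+a^2$. By stationarity and (P4),
$$\mathbb P_L\big((v,e)>a\big)\le\mathbb P_L(G>L+a^2)\le Ce^{-cpa^2}.$$
This argument works for any grid, so apply it to $\mathcal T$. The functional $x\mapsto x(t)-x(s)$ has norm at most $|t-s|^{1/2}$. Take $a=C\sqrt{\log p/p}$ and use a union bound. With probability tending to 1, $|m(t)-m(s)|\le C\varrho$ for all $s,t\in\mathcal T$ with $|t-s|\le1/n$.

Together with (16) and (17), this gives, with probability tending to 1,
$$\sup_s|\Gamma(s)-m(\lfloor ns\rfloor/n)|\le C\varrho.\tag{18}$$
It remains to couple $v$ with a Gaussian vector. We treat its length first and then its direction.

**Lemma 10.** $\mathbb E_L(2p|v|^2-k)^2\le Ck$.

*Proof.* A stationary, locally Lipschitz vector field that is integrable together with its derivative has divergence of mean zero. Apply this to $\phi(U)v$ and $\phi(U)|v|^2v$, where $\phi(u)$ is $(u-L)_+$ or $\frac12(u-L)_+^2$. Integrability holds because $G$ and $\|\Gamma\|_\infty$ have all moments under the conditioning.

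Since $\nabla U=2v$, $\nabla v=\Sigma-\mathrm{Id}$ and $\Sigma\ge0$, we obtain
$$2\mathbb E[\phi'(G)|v|^2]=\mathbb E[\phi(G)(k-\operatorname{tr}\Sigma)],\qquad2\mathbb E[\phi'(G)|v|^4]\le(k+2)\,\mathbb E[\phi(G)|v|^2].$$
Using both choices of $\phi$ yields
$$2\mathbb E_L|v|^2=\mathbb E_L[(G-L)(k-\operatorname{tr}\Sigma)],\qquad8\mathbb E_L|v|^4\le k(k+2)\,\mathbb E_L(G-L)^2.$$
Integrate the ratio estimate in (P4), noting that $L^{-3/4}\log L\le1/k$. This gives
$$\mathbb E_L(G-L)=p^{-1}(1+O(1/k)),\qquad\mathbb E_L(G-L)^2=2p^{-2}(1+O(1/k)).$$
Also $\operatorname{tr}\Sigma=2\langle|y|^2\rangle\le8n^2\langle\Lambda^2\rangle$, so $\mathbb E_L(\operatorname{tr}\Sigma)^2\le C$ by (16).

It follows that $\mathbb E_L[2p|v|^2]=k+O(1)$ and $\mathbb E_L(2p|v|^2)^2\le k^2+O(k)$. Expanding the square proves the lemma. ∎

**Lemma 11.** Let $\Theta$ be uniform on the unit sphere and independent of the environment. On an extension of $\mathbb P_L$ there is a vector $v_1$ with the same law as $v$ such that
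$$\mathbb E_L\big\|v_1-|v|\Theta\big\|_\infty\le Cp^{-1}\sqrt{\log p}.$$

*Proof.* **An invariant flow.** Fix an antisymmetric operator $J$. The equation $\dot f=Jv(f)$ defines a global flow $\Psi_t$, because $v$ is smooth with linear growth. The flow preserves $U$, since $(v,Jv)=0$. It preserves volume, since $\operatorname{tr}(J\nabla^2U)=0$. It also commutes with translations of the field $Y$.

Write $Y^f=Y(f+\cdot)$ and $f_t=\Psi_t(0)$. For a functional $F\ge0$ and a probability density $\chi$ on $\mathbb R^k$,
$$\begin{aligned}\mathbb EF(Y^{f_t})&=\mathbb E\int\chi(f)F(Y^{\Psi_t(f)})\,df=\mathbb E\int\chi(\Psi_{-t}(g))F(Y^g)\,dg\\&=\mathbb E\int\chi(g+\Psi_{-t}(0))F(Y)\,dg=\mathbb EF(Y).\end{aligned}$$
The first and third equalities use stationarity, and the second uses volume preservation.

Since $U(f_t)=G$, the field $Y^{f_t}$ has the law of $Y$ under $\mathbb P_L$ as well. In particular, $(v_t,\Sigma_t):=(v(f_t),\Sigma(f_t))$ has the law of $(v,\Sigma)$ under $\mathbb P_L$. From $\dot v_t=(\Sigma_t-\mathrm{Id})Jv_t$ we get
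$$v_1=e^{-J}v+\int_0^1e^{-(1-t)J}\Sigma_tJv_t\,dt.\tag{19}$$

**A random rotation.** Now let $-J$ be the principal logarithm of an independent Haar element of $SO(k)$. Then $J$ is antisymmetric, $\|J\|\le4$, and its law is invariant under orthogonal conjugation. We may write $e^{-J}v=|v|\Theta$, with $\Theta$ as in the statement.

The conditional law of $(v_t,\Sigma_t)$ given $J$ does not depend on $J$. So, for each $t$, this pair is independent of $J$. By (19),
$$\mathbb E_L\big\|v_1-|v|\Theta\big\|_\infty\le2\int_0^1\mathbb E_L\big\langle|(y,Jv)|\,\|e^{-tJ}y\|_\infty\big\rangle\,dt,\tag{20}$$
where $J$ is independent of $(v,y)$.

Fix $v$ and $y$. The vector $Jv$ is orthogonal to $v$ and isotropic in $v^\perp$. Hence
$$\mathbb E_J(y,Jv)^2\le C|v|^2|y|^2/k.$$
Likewise $e^{-tJ}y=ay+a'|y|\Theta'$, where $|a|,|a'|\le1$ and $\Theta'$ is uniform on the unit sphere of $y^\perp$.

Let $b$ be a standard Gaussian vector and $b^\perp$ its projection onto $y^\perp$. Since $b$ is a sampled Brownian bridge and $\|b-b^\perp\|_\infty\le|b-b^\perp|$,
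$$(k-1)\,\mathbb E\|\Theta'\|_\infty^2=\mathbb E\|b^\perp\|_\infty^2\le C.$$
Therefore
$$\mathbb E_J\|e^{-tJ}y\|_\infty^2\le C\big(\|y\|_\infty^2+|y|^2/k\big)\le Cn\Lambda^2.$$

By Cauchy–Schwarz and $|y|\le2n\Lambda$, the right side of (20) is at most $Cn^{3/2}k^{-1/2}\,\mathbb E_L[|v|\langle\Lambda^2\rangle]$. By Lemma 10 and (16), this is at most
$$Cn^{3/2}p^{-1/2}\varrho^2\le Cp^{-1}\sqrt{\log p}.\qquad∎$$

**Proof of the upper bound in Theorem 2.** Let $R_k$ be an independent chi-distributed variable with $k$ degrees of freedom. Then $b=R_k\Theta$ is a sampled standard Brownian bridge.

By Lemma 10, $\mathbb E_L(\sqrt{2p}\,|v|-R_k)^2\le C$. Also $\mathbb E\|\Theta\|_\infty^2\le C/k$. With Lemma 11, this gives
$$\mathbb E_L\|v_1-b/\sqrt{2p}\|_\infty\le Cp^{-1}\sqrt{\log p}+C(pk)^{-1/2}=o(\varrho).$$

Since $v_1$ has the law of $v$, we can sample a conditioned environment and its polymer $\Gamma$ so that $(m(i/n))_i=v_1$. Complete $b$ to a Brownian bridge $B$. With probability tending to 1, $B/\sqrt{2p}$ oscillates by at most $C\sqrt{\log n/(np)}\le C\varrho$ on every interval $[i/n,(i+1)/n]$.

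Combining these bounds with (18) gives $\|\Gamma-B/\sqrt{2p}\|_\infty\le C\varrho$ with probability tending to 1. Multiply by $\sqrt{2p}=2L^{1/4}$. ∎
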